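\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst*}{Question}

\newcommand{\m}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calo}{\mathcal{O}}

\begin{document}

\title{Non-minimal generating tuples of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dunwoody, all generating $n$-tuples of a finite solvable group of rank $d<n$ are Nielsen equivalent. This does not extend to polycyclic groups: for every $d\ge2$, a torsion-free virtually abelian polycyclic group of rank $d$ may have arbitrarily many Nielsen classes of generating $(d+1)$-tuples. Waldhausen's question and the swap conjecture have negative answers for such groups. However, every polycyclic group of rank $d$ has only finitely many classes of generating $n$-tuples if $n>d$ and $n\ge4$.
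\end{abstract}

\section{Introduction}

Two generating $n$-tuples of a group $G$ are Nielsen equivalent if the epimorphisms $F_n\to G$ which they define differ by an automorphism of the free group $F_n$. When $n$ is the rank of $G$ (the least possible number of generators), there are often many classes. A mapping torus $\Z^k\rtimes\Z$ of rank 2 may have infinitely many \cite{lm}.

One extra generator often suffices to make all tuples equivalent. Dunwoody \cite{du} proved this for finite solvable groups, and Evans \cite{ev} for finitely generated nilpotent groups. For finite simple groups it is essentially Wiegold's conjecture (see \cite{lu}). Polycyclic groups are the natural common generalization of the first two classes.

\begin{qst*}
If $G$ is polycyclic and $n>rk(G)$, are all generating $n$-tuples of $G$ Nielsen equivalent? If not, is the number of classes finite?
\end{qst*}

Two older problems are closely related. Call a generating tuple \emph{reducible} if it is equivalent to a tuple with a trivial entry. Waldhausen asked whether all non-minimal generating tuples are reducible (see \cite{lu}). The swap conjecture of Tennant and Turner \cite{tt} predicts that any two generating $n$-tuples are connected by Nielsen equivalences and by changes of one entry at a time, all intermediate tuples being generating. Metabelian counterexamples were found by Noskov \cite{no} and Evans \cite{ev} for the first problem, and by Roman'kov \cite{ro} for the second. We know of no polycyclic counterexample to either in the literature.

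We answer the first half of the question in the negative:

\begin{thm}\label{flat}
Given $d\ge2$ and $k\ge1$, there is a torsion-free, metabelian, virtually abelian group $G$ of rank $d$ with more than $k$ Nielsen classes of generating $(d+1)$-tuples. Moreover:
\begin{enumerate}
\item if $d=2$, at least $k$ of these classes are irreducible;
\item if $d\ge3$, there are more than $k$ generating $d$-tuples which remain pairwise inequivalent after a trivial entry is appended. No two of them are swap equivalent.
\end{enumerate}
\end{thm}

These groups are fundamental groups of closed flat manifolds. By Dunwoody's theorem, no finite quotient distinguishes their generating $(d+1)$-tuples.

We distinguish them by an invariant in the group $SK_1(R)$, for a commutative ring $R$ which is a finitely generated $\Z$-module. Invariants of generating tuples with values in quotients of $K_1$ go back to Lustig and Moriah \cite{lmo}. The closest earlier work is by Guyot \cite{gu}. For $R\rtimes C$ with $C$ infinite cyclic, he described Nielsen classes in terms of unimodular rows and related the classes of triples to $SK_1(R)$. For $C$ finite cyclic, when these groups are virtually abelian, he showed that all generating triples are equivalent. Our examples have non-cyclic holonomy. In Guyot's setting, the congruence kernel of Bass--Milnor--Serre gives an example of small Hirsch length:

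\begin{thm}\label{torus}
There is a companion matrix $\varphi\in GL(4,\Z)$ such that the group $\Z^4\rtimes_\varphi\Z$, which has rank 2, has an irreducible generating triple.
\end{thm}

The second half of the question has a positive answer, except possibly for triples:

\begin{thm}\label{fin}
Let $G$ be any polycyclic group. If $n>rk(G)$ and $n\ge4$, there are only finitely many Nielsen classes of generating $n$-tuples of $G$.
\end{thm}

Thus, in every rank $d\ge3$, the number of classes of $(d+1)$-tuples is always finite, and is not bounded in terms of $d$. Since each class is recursively enumerable, Theorem \ref{fin} also shows that, for fixed $G$ and $n$ as above, Nielsen equivalence of generating $n$-tuples is decidable.

Because of Theorem \ref{flat}, an inductive proof cannot bring tuples to a standard form in a quotient of $G$. We use Dunwoody's theorem to make a tuple only profinitely close to a reducible one. This turns out to be enough to produce many transvections in its stabilizer. That transvections of a reducible presentation of a finite group generate an arithmetic group is an idea of Grunewald and Lubotzky \cite{gl}.

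Two questions are left open. Does Theorem \ref{fin} hold for $n=3$? Our proof does not cover this case, because it leads to arithmetic groups of rank one. Can a polycyclic group of rank at least 3 have an irreducible non-minimal generating tuple?

\section{Generalities}

Let $F$ be free on $x_1,\dots,x_n$. For $g=(g_1,\dots,g_n)\in G^n$ and $w\in F$, we write $w(g)$ for the value of $w$ at $g$. An automorphism $\gamma$ of $F$ sends $g$ to the tuple $g\gamma$ with entries $\gamma(x_i)(g)$. Nielsen classes are the orbits of this action. Equivalence is generated by permutations and by the moves $g_i\mapsto g_i\m$ and $g_i\mapsto g_ig_j$, with $j\ne i$. Using inner automorphisms of $F$, one sees that a generating tuple is equivalent to all its conjugates.

All modules are left modules. A \emph{derivation} from $G$ to a $G$-module $V$ is a map satisfying $\delta(uv)=\delta(u)+u\delta(v)$. If a normal subgroup acts trivially on $V$, the restriction of $\delta$ to it is a $G$-equivariant homomorphism. When this restriction is zero, $\delta$ factors through the quotient.

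Let $\Lambda$ be a ring with a homomorphism $G\to\Lambda^*$. A tuple $g$ makes $\Lambda^n$ an $F$-module. We denote by $\partial:F\to\Lambda^n$ the derivation sending $x_i$ to the $i$-th standard basis vector $e_i$. The following facts from Fox calculus are standard.

\begin{lem}\label{fox}
\begin{enumerate}
\item Let $V$ be a $\Lambda$-module and $\delta:G\to V$ a derivation. Then $\delta(w(g))=f(\partial w)$, where $f:\Lambda^n\to V$ is the linear map sending $e_i$ to $\delta(g_i)$.
\item If $y_1,\dots,y_n$ is a basis of $F$, then $\partial y_1,\dots,\partial y_n$ is a basis of $\Lambda^n$. The coordinates of the $e_i$'s in this basis are the values at $g$ of elements of $\Z F$ depending only on $y_1,\dots,y_n$.
\end{enumerate}
\end{lem}

\begin{proof}
A derivation of $F$ is determined by its values on any given basis, and these may be prescribed freely. This proves 1. It also proves 2 when $G=F$, $g_i=x_i$ and $\Lambda=\Z F$. The general case follows by evaluating at $g$.
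\end{proof}

Now let $Q$ be polycyclic. We say that a property holds for all \emph{dense enough} subgroups of $Q$ if there is a normal subgroup $L$ of finite index such that it holds for every subgroup $H$ with $HL=Q$. Finitely many such properties may be imposed at once, by intersecting the subgroups $L$. For the first assertion below, compare \cite{kn}.

\begin{lem}\label{dense}
\begin{enumerate}
\item Dense enough subgroups of $Q$ have finite index.
\item If $Q$ acts on a free abelian group $B$ of finite rank, dense enough subgroups span the same $\Q$-subalgebra of $End(B\otimes\Q)$ as $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction on the Hirsch length that dense enough subgroups have finite odd index. If $Q$ is finite, take $L=1$. Otherwise, let $A\ne1$ be a free abelian normal subgroup, and let $A^2$ be its subgroup of squares. By induction, applied to $Q/A^2$, the group $HA^2$ has finite odd index when $H$ is dense enough. Since $[HA:HA^2]$ is a power of 2, we get $A\subset HA^2$. Thus $H\cap A$ maps onto $A/A^2$, so has finite odd index in $A$. We conclude by writing $[Q:H]=[Q:HA]\,[A:H\cap A]$.

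For 2, let $\Lambda$ be the image of $\Z Q$ in $End(B)$, and let $L$ be the kernel of $Q\to(\Lambda/2\Lambda)^*$. If $HL=Q$, the image of $\Z H$ maps onto $\Lambda/2\Lambda$, so has finite index in $\Lambda$.
\end{proof}

\begin{lem}\label{approx}
Let $g,h$ be generating $n$-tuples of $Q$, with $n>rk(Q)$. If $L$ is a normal subgroup of finite index, $g$ is equivalent to a tuple congruent to $h$ modulo $L$.
\end{lem}

\begin{proof}
Apply Dunwoody's theorem to the finite solvable group $Q/L$.
\end{proof}

\section{Inequivalent tuples}

In this section $R$ is a non-zero commutative ring. We write $E(R)$ for the subgroup of the stable group $SL(R)$ generated by elementary matrices. Recall that $K_1(R)=GL(R)/E(R)$ is abelian, that $SK_1(R)=SL(R)/E(R)$, and that an invertible diagonal matrix has the same class in $K_1(R)$ as its determinant.

Suppose that $G$ acts on $R^d$ by scalars, through a homomorphism $\chi:G\to R^*$. Let $\delta:G\to R^d$ be a derivation whose image spans $R^d$. For a tuple $g$, let $J(g)$ be the matrix with rows $\delta(g_i)$. If $g$ generates $G$, these rows span $R^d$ by Lemma \ref{fox}. In particular $rk(G)\ge d$.

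If $g$ is a generating $(d+1)$-tuple, the maximal minors of $J(g)$ generate the unit ideal. So there is a column $c$ such that the square matrix $(J(g)\mid c)$ has determinant 1. Let $s(g)\in SK_1(R)$ be its class.

\begin{lem}\label{inv}
The element $s(g)$ depends only on the Nielsen class of $g$.
\end{lem}

\begin{proof}
The columns of $(J(g)\mid c)$ form a basis of $R^{d+1}$. Any other choice of $c$ is therefore obtained by adding a combination of the columns of $J(g)$. This does not change the class.

The move $g_i\mapsto g_ig_j$ adds $\chi(g_i)$ times row $j$ to row $i$. The move $g_i\mapsto g_i\m$ multiplies row $i$ by $-\chi(g_i)\m$. So every Nielsen move replaces $J(g)$ by $PJ(g)$, where $P$ is a product of elementary and diagonal matrices. We may complete $PJ(g)$ to
$$P\,(J(g)\mid c)\,\mathrm{diag}(1,\dots,1,\det P\m),$$
and this matrix has class $s(g)$.
\end{proof}

We apply this to $G=R^{d-1}\rtimes Q$, with $d\ge2$. Here $R$ is free of finite rank as a $\Z$-module, $Q$ acts through a homomorphism $\chi:Q\to R^*$ whose image spans $R$ over $\Z$, and one of the following holds:
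\begin{enumerate}
\item[(i)] $Q$ is infinite cyclic, generated by $x$. We then set $y=1$.
\item[(ii)] $Q$ is free abelian with basis $x,y$, and $\chi(x)-1$ is a unit of $R$.
\end{enumerate}
The group $G$ is polycyclic, metabelian and torsion-free. In both cases there is a derivation $\theta:Q\to R$ with $\theta(x)=1$; in case (ii), take $\theta(q)=(\chi(q)-1)/(\chi(x)-1)$. We define $\delta(a,q)=(a,\theta(q))\in R^d$. This is a derivation, and its image spans $R^d$.

\begin{prop}\label{real}
The group $G$ has rank $d$, and $s$ takes every value in $SK_1(R)$. Moreover:
\begin{enumerate}
\item if $d=2$, then $s$ is trivial on reducible triples;
\item if $d\ge3$, every value is taken on a tuple of the form $(g_1,\dots,g_d,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that, if $a_1,\dots,a_k$ span the $R$-module $R^{d-1}$, then
$$g(a_1,\dots,a_k)=\bigl((a_1,y),(a_2,1),\dots,(a_k,1),(0,x)\bigr)$$
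generates $G$ (in case (i) this is the generation criterion of \cite{lm}). The subgroup $H$ which it generates maps onto $Q$, so $H\cap R^{d-1}$ is an $R$-submodule. This submodule contains $a_2,\dots,a_k$. It contains $a_1$ too: this is clear in case (i), and in case (ii) the commutator of $(0,x)$ and $(a_1,y)$ is $(\chi(x)-1)a_1$. So $H=G$. Taking $k=d-1$ shows $rk(G)=d$.

Since $R$ is noetherian of dimension 1, the map $SL(r,R)\to SK_1(R)$ is onto for all $r\ge2$ (\cite{ba}, Chapter V). Given $M\in SL(d,R)$, write $M=(M'\mid b)$ with $b$ a column. The rows $a_1,\dots,a_d$ of $M'$ span $R^{d-1}$. Let $g=g(a_1,\dots,a_d)$. After a row operation removing the entry $\theta(y)$, we may complete $J(g)$ to
$$\begin{pmatrix}M'&0&-b\\0&1&0\end{pmatrix}.$$
Elementary operations on the last two columns turn this into $\mathrm{diag}(M,1)$. So $s(g)$ is the class of $M$.

For 1, let $(g_1,g_2)$ be a generating pair. After Nielsen moves, we may assume that it maps to $(y,x)$ in $Q$. The matrix $M=J(g_1,g_2)\in GL(2,R)$ then has an entry equal to 1, so it is a product of elementary and diagonal matrices. Hence $s(g_1,g_2,1)$, which is the class of $\mathrm{diag}(M,\det M\m)$, is trivial.

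For 2, let $a_1,\dots,a_{d-1}$ be the rows of some $M\in SL(d-1,R)$, and append a trivial entry to $g(a_1,\dots,a_{d-1})$. After the same row operation, its matrix may be completed to $\mathrm{diag}(M,1,1)$. Since $d-1\ge2$, we get every class.
\end{proof}

It remains to find suitable rings.

\begin{proof}[Proof of Theorem \ref{flat}]
Let $p\ge5$ be a prime with $p^{p-1}>k$. Let $P=\langle u\rangle\times\langle v\rangle$ be the product of two cyclic groups of order $p^2$. By a computation of Alperin--Dennis--Oliver--Stein \cite{ados} (see also \cite{ol}),
$$SK_1(\Z[P])\simeq(\Z/p\Z)^{p-1}.$$
Let $\zeta$ be a primitive sixth root of unity, and $R=\Z[\zeta][P]$. This is a free $\Z[P]$-module of rank 2, so extension of scalars followed by restriction is multiplication by 2 on $K_1(\Z[P])$. It follows that $SK_1(\Z[P])$ embeds into $SK_1(R)$.

Let $Q=\Z^2$ act by $\chi(x)=\zeta u$ and $\chi(y)=v$. Since $p^2\equiv1 \pmod 6$, we have $\chi(x)^{p^2}=\zeta$. So $\chi(Q)$ contains $\zeta,u,v$ and spans $R$. Moreover $\chi(x)-1$ divides $\zeta-1=\zeta^2$, so is a unit. We are in case (ii), and $G$ is virtually abelian because $\chi(Q)$ is finite. Everything except the last sentence of the theorem now follows from Lemma \ref{inv} and Proposition \ref{real}.

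If $(g_1,\dots,g_{d-1},g_d)$ and $(g_1,\dots,g_{d-1},g'_d)$ both generate $G$, then
$$(g_1,\dots,g_{d-1},g_d,1)\sim(g_1,\dots,g_{d-1},g_d,g'_d)\sim(g_1,\dots,g_{d-1},g'_d,1).$$
Thus swap equivalent tuples become Nielsen equivalent when a trivial entry is appended. This proves the last sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $\varepsilon$ be a root of $X^4+X+1$, and let $\calo$ be the ring of integers of $\Q(\varepsilon)$. The polynomial has no real root and its Galois group is $S_4$. So the field is totally imaginary, its only proper subfield is $\Q$, and the unit $\varepsilon$ has infinite order. In particular, every $\varepsilon^r$ with $r\ge1$ has degree 4.

For an integer $q\ge1$, let $SL(\calo,q)$ be the principal congruence subgroup of level $q$ in $SL(\calo)$. Let $E(\calo,q)$ be the normal closure in $E(\calo)$ of the elementary matrices which it contains. We use two results of \cite{bms}. First, $SL(\Z,q)=E(\Z,q)$ for all $q$. Second, since the field is totally imaginary, one may choose $q$ so that $SL(\calo,q)/E(\calo,q)$ is non-trivial; and $SL(\calo,q')$ maps onto this quotient for every multiple $q'$ of $q$.

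Choose $r\ge1$ with $\varepsilon^r\equiv1\pmod q$, and let $R=\Z[\varepsilon^r]$. Then $q'\calo\subset R\subset\Z+q\calo$ for some multiple $q'$ of $q$. Take $M\in SL(\cal O,q')$ not in $E(\calo,q)$. It belongs to $SL(R)$. Suppose that it belongs to $E(R)$. Since $E(R)\subset E(\Z)E(\calo,q)$, we can write $M=M_1M_2$ with $M_1\in E(\Z)$ and $M_2\in E(\calo,q)$. Then $M_1\in SL(\Z,q)=E(\Z,q)$, so $M\in E(\calo,q)$, a contradiction.

Hence $SK_1(R)$ is non-trivial. We apply Proposition \ref{real} in case (i), with $d=2$ and $\chi(x)=\varepsilon^r$. In the basis $1,\varepsilon^r,\varepsilon^{2r},\varepsilon^{3r}$ of $R$, the element $x$ acts by a companion matrix.
\end{proof}

\section{Finiteness}

In this section $G$ is an infinite polycyclic group. A \emph{normal lattice} is a non-trivial free abelian normal subgroup $A$ of $G$. We write it additively, and we view $A_\Q=A\otimes\Q$ as a $\Q G$-module. Every infinite normal subgroup of $G$ contains a normal lattice $A$, and after shrinking $A$ we may assume that $A_\Q$ is simple.

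We shall argue by induction, dividing $G$ by a normal lattice of one of two types.

\begin{lem}\label{dich}
There is a normal lattice $A$ such that, with $V=A_\Q$ and $Q=G/A$, one of the following holds:
\begin{enumerate}
\item[(a)] $V$ is simple, and every derivation $G\to V$ vanishes on $A$.
\item[(b)] $V$ is a direct sum of isomorphic simple modules, the inclusion $A\to V$ extends to a derivation $\delta:G\to V$, and $H^1(Q_1,V)=0$ for all dense enough subgroups $Q_1\subset Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Among normal lattices $B$ with $B_\Q$ semisimple, choose one of maximal rank. The restrictions to $B$ of derivations $G\to B_\Q$ form a left ideal in the semisimple algebra $End_G(B_\Q)$. This ideal is generated by an idempotent $e$. If $e\ne1$, take a simple submodule $V\subset\ker e$. Then $A=B\cap V$ satisfies (a).

We now assume that some derivation $\delta:G\to B_\Q$ is the identity on $B$. Let $C$ be the centralizer of $B$. The kernel of the homomorphism $\delta_{|C}$ is normal in $G$ and meets $B$ trivially. It is finite, since otherwise we could enlarge $B$. So $C$ has the same Hirsch length as $B$, and $[C:B]$ is finite. The group $G/C$ is a solvable completely reducible subgroup of $GL(B_\Q)$, hence is virtually abelian by Mal'cev's theorem (see \cite{se}).

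Let $V$ be an isotypic component of $B_\Q$. If $G/C$ is infinite, we choose it so that the image of $G$ in $GL(V)$ is infinite. Let $A=B\cap V$. Projecting $\delta$ to $V$ gives the derivation required in (b).

By Lemma \ref{dense}, a dense enough subgroup $Q_1\subset Q$ has finite index and spans the same subalgebra of $End(B_\Q)$ as $G$. Let $G_1$ be its preimage in $G$. We have to show that any derivation $\eta:G_1\to V$ vanishing on $A$ is inner. The restriction of $\eta$ to $B\cap G_1$ extends to a $G$-linear map $B_\Q\to V$. This map vanishes on the isotypic component $V$, so is zero. Hence $\eta$ vanishes on $C\cap G_1$, and factors through the image $\bar G_1$ of $G_1$ in $G/C$.

If $\bar G_1$ is finite, then $H^1(\bar G_1,V)=0$. Otherwise, let $T\subset\bar G_1$ be an abelian normal subgroup of finite index. It acts non-trivially on $V$, and its fixed space is a submodule of the isotypic $\bar G_1$-module $V$. So it fixes no non-zero vector. As $T$ is abelian, this gives $H^1(T,V)=0$, and therefore $H^1(\bar G_1,V)=0$.
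\end{proof}

The main point is to control lifts from $Q$ to $G$.

\begin{prop}\label{key}
Let $A$ and $Q$ be as in Lemma \ref{dich}. Suppose $n>rk(G)$ and $n\ge4$. Every Nielsen class of generating $n$-tuples of $Q$ contains a tuple $\bar g$ such that the generating tuples of $G$ lifting $\bar g$ lie in finitely many Nielsen classes.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{fin}]
The theorem is clear for finite groups. If $G$ is infinite, $Q$ has smaller Hirsch length and $rk(Q)<n$. By induction, $Q$ has finitely many classes of generating $n$-tuples. Choose $\bar g$ in each of them as in the proposition. Every generating $n$-tuple of $G$ is equivalent to a lift of one of these tuples.
\end{proof}

We fix notation for the proof of the proposition. Let $\Lambda$ and $S$ be the images of $\Z Q$ and $\Q Q$ in $End(V)$. The algebra $S$ is simple, and $\Lambda$ is an order in $S$. Fix generators $h_1,\dots,h_{n-1}$ of $Q$. A generating tuple $\bar g$ of $Q$ defines a derivation $\partial:F\to\Lambda^n$, and an epimorphism $F\to Q$ whose kernel we call $N$. The restriction of $\partial$ to $N$ is an $F$-equivariant homomorphism. If $g$ is a lift of $\bar g$, then $w(g)\in A$ for $w\in N$. The tuple $g$ generates $G$ if and only if all elements of $A$ are obtained in this way.

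\begin{proof}[Proof of Proposition \ref{key} in case (a)]
Any $n-1$ entries of $(h_1,\dots,h_{n-1},h_1\cdots h_{n-1})$ generate $Q$. By Lemmas \ref{dense} and \ref{approx}, we may choose $\bar g$ in the given class so that, for each $i$, the image $Q_i$ of $F_i=\langle x_j\mid j\ne i\rangle$ has finite index in $Q$ and spans $S$.

Let $N_i=\{w\in N\cap F_i\mid\partial w=0\}$. This is a normal subgroup of $F_i$. If $g,g'$ are two lifts of $\bar g$, then $w\mapsto w(g')w(g)\m$ is a derivation $F\to A$, so it vanishes whenever $\partial w=0$. Therefore
$$A_i=\{w(g)\mid w\in N_i\}$$
is a $Q_i$-invariant subgroup of $A$ which does not depend on the lift $g$.

We claim that $A_i\ne0$. Otherwise, fix a lift $g$. The map $\partial w\mapsto w(g)$ is then well defined on $\partial(N\cap F_i)$. It is additive and $Q_i$-equivariant. Since $Q_i$ spans the simple algebra $S$, it extends to an $S$-linear map $f:S^n\to V$. The derivation $f\circ\partial$ of $F_i$ descends to a derivation $\eta$ of $H=\langle g_j\mid j\ne i\rangle$, which is the identity on $H\cap A$. The formula $\eta(ah)=a+\eta(h)$ extends it to a derivation of $AH$.

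This means that the class of the extension $A\to G\to Q$ has image zero in $H^2(Q_i,V)$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in $V$, so the image in $H^2(Q,V)$ is zero as well. Thus the inclusion $A\to V$ extends to a derivation of $G$. This contradicts (a), and the claim is proved.

Since $V$ is a simple $\Q Q_i$-module, each $A_i$ has finite index in $A$. For any lift $g$, the elements of $A_i$ are words in the entries other than $g_i$. So multiplying $g_i$ by such an element does not change the Nielsen class. The lifts of $\bar g$ therefore lie in at most $\prod_i[A:A_i]$ classes.
\end{proof}

Case (b) requires a lemma about orders. It rests on the following theorem of Bass, Vaserstein and Bak--Rehmann (see \cite{jr}, Chapter 11): \emph{if $\calo$ is an order in a finite-dimensional division algebra over $\Q$, if $k\ge3$, and if $t$ is a positive integer, then the elementary matrices with off-diagonal entry in $t\calo$ generate a subgroup of finite index in $SL(k,\calo)$.} Here $SL$ denotes elements of reduced norm 1.

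\begin{lem}\label{orb}
Let $m\ge3$, and let $K_0$ be a finitely generated $\Lambda$-submodule spanning $S^m$. Let $\Gamma\subset Aut_\Lambda(K_0)$ be a subgroup which, for some $t\ge1$, contains all elementary $m\times m$ matrices with off-diagonal entry in $t\Lambda$. If $\dim V<\dim S^m$, then $\Gamma$ has finitely many orbits on the set of $\Lambda$-linear surjections $K_0\to A$.
\end{lem}

\begin{proof}
We first consider the action of $U=Aut_\Lambda(K_0)$. By the Jordan--Zassenhaus theorem \cite{re}, the kernels $K_1$ of surjections $K_0\to A$ fall into finitely many isomorphism classes. Each group $Ext^1_\Lambda(A,K_1)$ is finitely generated, and is torsion because $S$ is semisimple. So it is finite. Two surjections defining equivalent extensions differ by an element of $U$. Hence $U$ has finitely many orbits.

Let $Z$ be the ring of integers of the center of $S$. The reduced norm maps $U$ to the finitely generated group $Z^*$. Call its kernel $U^1$. Given a surjection $f$, the submodule $W=(\ker f)\otimes\Q$ of $S^m$ is non-zero; choose a complementary submodule $W'$. For $z\in Z^*$, consider the automorphism which is multiplication by $z$ on $W$ and the identity on $W'$. If $z$ is congruent to 1 modulo a suitable integer, it belongs to $U$ and fixes $f$. Its reduced norm is a fixed positive power of $z$. So the product of $U^1$ with the stabilizer of $f$ has finite index in $U$, and $U^1$ has finitely many orbits.

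Finally, write $S=M_r(D)$ with $D$ a division algebra, and fix an order $\calo\subset D$. Replacing $t$ by a multiple, we may assume that $\Gamma$ contains those elementary matrices of size $mr$ whose off-diagonal entry belongs to $t\calo$ and lies outside the diagonal $r\times r$ blocks. Their commutators yield all elementary matrices with off-diagonal entry in $t^2\calo$. By the theorem quoted above, $\Gamma$ contains a subgroup of finite index in $SL(mr,\calo)$. This group is commensurable with $U^1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case (b)]
For a generating tuple $\bar g$ of $Q$, let $\sigma:S^n\to S$ be the $S$-linear map with $\sigma(e_i)=\bar g_i-1$. It satisfies $\sigma(\partial w)=w(\bar g)-1$. Its image is the two-sided ideal spanned by the elements $q-1$, for $q\in Q$. This ideal is $0$ or $S$. So $K=\ker\sigma$ is a free $S$-module of rank $m$, where $m=n$ if $Q$ acts trivially on $V$ and $m=n-1$ otherwise. In both cases $m\ge3$.

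To a lift $g$ of $\bar g$ we associate the $S$-linear map $f_g:S^n\to V$ with $f_g(e_i)=\delta(g_i)$. By Lemma \ref{fox},
$$f_g(\partial w)=w(g)\qquad\text{for }w\in N.$$
Thus $f_g$ maps the $\Lambda$-module $K_0=\partial N\subset K$ into $A$, and it maps it onto $A$ exactly when $g$ generates $G$. The same construction, applied to a generating $(n-1)$-tuple of $G$, shows that $V$ is a quotient of $S^{m-1}$. Hence $\dim V<\dim K$.

\medskip
\emph{Step 1: choosing free factors.} Given a basis $y_1,\dots,y_n$ of $F$, we consider the free factor $F_*=\langle y_1,\dots,y_{n-1}\rangle$, and the last coordinate $\pi:S^n\to S$ in the basis $\partial y_1,\dots,\partial y_n$. The kernel of $\pi$ is the $S$-span of $\partial F_*$.

Suppose first that $\bar g$ is the reducible tuple $h=(h_1,\dots,h_{n-1},1)$. Starting from $y_i=x_i$, we allow two operations, neither of which changes the image of the basis in $Q$. Replacing $y_i$ by $y_n^{\pm1}y_i$, for $i<n$, adds $\pm\partial y_n$ to $\partial y_i$. Conjugating $y_n$ by a word in $y_1,\dots,y_{n-1}$ multiplies $\partial y_n$ by any desired element of $Q$. So, for arbitrary $\lambda_1,\dots,\lambda_{n-1}\in\Lambda$, we can reach a basis with $\partial y_i=e_i+\lambda_ie_n$ for $i<n$ and $\partial y_n=e_n$. For this basis, $F_*$ maps onto $Q$ and
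$$\pi(s_1,\dots,s_n)=s_n-\sum_{i<n}s_i\lambda_i.$$

For the tuple $h$ we have $K=K'\oplus Se_n$, where $K'\subset S^{n-1}$ is free of rank $m-1$. Choose $m-1$ linear forms on $S^{n-1}$ which restrict to a system of coordinates on $K'$. After multiplication by an integer, each may be written $\sum s_i\lambda_i$ with $\lambda_i\in\Lambda$. These forms, together with the zero form, give $m$ bases of $F$. Call $F_1,\dots,F_m$ and $\pi_1,\dots,\pi_m$ the associated free factors and coordinates. By construction,
$$\Phi=(\sigma,\pi_1,\dots,\pi_m):\Lambda^n\to\Lambda^{m+1}$$
is injective. Fix a prime $\ell$ such that it remains injective modulo $\ell$.

We keep these $m$ bases and let $\bar g$ vary. By Lemma \ref{fox}, the entries of $\Phi$ are the values at $\bar g$ of fixed elements of $\Z F$. So $\Phi$ is injective whenever $\bar g$ is congruent to $h$ modulo the kernel of $Q\to(\Lambda/\ell\Lambda)^*$. By Lemma \ref{approx}, we may therefore choose $\bar g$ in the given Nielsen class so that:
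\begin{enumerate}
\item $(\pi_1,\dots,\pi_m):K\to S^m$ is injective, hence an isomorphism;
\item the image $Q_j$ of each $F_j$ spans $S$, and $H^1(Q_j,V)=0$.
\end{enumerate}
We fix such a $\bar g$, and we identify $K$ with $S^m$.

\medskip
\emph{Step 2: finding transvections.} We claim that $\partial(N\cap F_j)$ spans $K\cap\ker\pi_j$ over $\Q$. Its span is an $S$-submodule of $K\cap\ker\pi_j$, because $Q_j$ spans $S$. Since $V$ contains a copy of the unique simple $S$-module, it suffices to show that any $S$-linear map $f:\ker\pi_j\to V$ which vanishes on $\partial(N\cap F_j)$ vanishes on $K\cap\ker\pi_j$. For such an $f$, the derivation $f\circ\partial$ of $F_j$ descends to $Q_j$, where it is inner. So there is $v\in V$ with $f(\partial w)=\sigma(\partial w)v$ for all $w\in F_j$. Then $f(k)=\sigma(k)v$ for all $k\in\ker\pi_j$, which proves the claim. In particular, $K_0$ spans $K$.

Every $\gamma\in Aut(F)$ fixing $\bar g$ induces a linear automorphism $\gamma_*$ of $\Lambda^n$, with $\gamma_*(\partial w)=\partial\gamma(w)$. It preserves $K_0$. Let $\Gamma\subset Aut_\Lambda(K_0)$ be the group formed by the restrictions of these automorphisms.

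Let $y_1,\dots,y_n$ be the $j$-th basis, and let $w\in N\cap F_j$. The automorphism $\gamma$ which is the identity on $F_j$ and sends $y_n$ to $wy_n$ fixes $\bar g$, and
$$\gamma_*(k)=k+\pi_j(k)\,\partial w.$$
As $w$ varies, $\partial w$ runs over an additive group spanning the $j$-th coordinate hyperplane of $K=S^m$. So there is $t\ge1$ such that $\Gamma$ contains all elementary matrices with off-diagonal entry in $t\Lambda$.

\medskip
\emph{Step 3: counting lifts.} If $\gamma$ fixes $\bar g$ and $g$ is a lift of $\bar g$, then $g\gamma$ is a lift and $f_{g\gamma}=f_g\circ\gamma_*$. By Lemma \ref{orb}, every generating lift is equivalent to a lift $g$ for which the restriction of $f_g$ to $K$ belongs to a fixed finite set.

It remains to consider generating lifts $g,g'$ such that $f_g=f_{g'}$ on $K$. Write $g'_i=a_ig_i$ with $a_i\in A$, so that $f_{g'}-f_g$ sends $e_i$ to $a_i$. This map factors through $\sigma$, so $a_i=(\bar g_i-1)v$ for some $v\in V$ independent of $i$. Let $X\subset A^n$ be the group of all tuples $(a_i)$ of this form, and let $X_0$ be the subgroup obtained by requiring $v\in A$. The quotient $X/X_0$ is finitely generated and torsion, hence finite. Modifying a lift by an element of $X_0$ amounts to conjugating it by an element of $A$, and this preserves the Nielsen class of a generating tuple. So, for $g$ fixed, the tuples $g'$ lie in at most $[X:X_0]$ classes.
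\end{proof}

\begin{thebibliography}{99}

\bibitem{ados} R.C. Alperin, R.K. Dennis, R. Oliver, M.R. Stein, $SK_1$ of finite abelian groups II, Invent. Math. 87 (1987), 253--302.

\bibitem{ba} H. Bass, Algebraic $K$-theory, Benjamin, New York, 1968.

\bibitem{bms} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $SL_n$ ($n\ge3$) and $Sp_{2n}$ ($n\ge2$), Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{du} M.J. Dunwoody, Nielsen transformations, in Computational problems in abstract algebra (Oxford, 1967), Pergamon, 1970, 45--46.

\bibitem{ev} M.J. Evans, Presentations of groups involving more generators than are necessary, Proc. London Math. Soc. 67 (1993), 106--126.

\bibitem{gl} F. Grunewald, A. Lubotzky, Linear representations of the automorphism group of a free group, Geom. Funct. Anal. 18 (2009), 1564--1608.

\bibitem{gu} L. Guyot, Generators of split extensions of Abelian groups by cyclic groups, Groups Geom. Dyn. 12 (2018), 765--802.

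\bibitem{jr} E. Jespers, \'A. del R\'{\i}o, Group ring groups, Vol. 1, De Gruyter, Berlin, 2016.

\bibitem{kn} M. Kassabov, N. Nikolov, Generation of polycyclic groups, arXiv:0711.3440.

\bibitem{lm} G. Levitt, V. Metaftsis, Rank of mapping tori and companion matrices, arXiv preprint, 2010.

\bibitem{lu} A. Lubotzky, Dynamics of $Aut(F_n)$ actions on group presentations and representations, arXiv:1109.0155.

\bibitem{lmo} M. Lustig, Y. Moriah, Generating systems of groups and Reidemeister--Whitehead torsion, J. Algebra 157 (1993), 170--198.

\bibitem{no} G.A. Noskov, Primitive elements in a free group, Mat. Zametki 30 (1981), 497--500.

\bibitem{ol} R. Oliver, Whitehead groups of finite groups, London Math. Soc. Lecture Note Series 132, 1988.

\bibitem{re} I. Reiner, Maximal orders, Academic Press, London, 1975.

\bibitem{ro} V.A. Roman'kov, The Tennant--Turner swap conjecture, Algebra i Logika 34 (1995), 448--463.

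\bibitem{se} D. Segal, Polycyclic groups, Cambridge University Press, 1983.

\bibitem{tt} R.F. Tennant, E.C. Turner, The swap conjecture, Rocky Mountain J. Math. 22 (1992), 1083--1095.

\end{thebibliography}
\end{document}
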